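\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{remark}[equation]{Remark}
\newtheorem{remarks}[equation]{Remarks}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\Floc}{\mathscr{F}^{(0,\infty)}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\wrho}{\widehat{\rho}}
\newcommand{\wphi}{\widehat{\varphi}}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\inn}{\mathrm{in}}
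\newcommand{\out}{\mathrm{out}}
\newcommand{\mini}{\mathrm{min}}
\newcommand{\maxo}{\mathrm{max}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Recessive sections and local Laplace transform]{Recessive sections and the local Laplace transform of an elementary connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hien and Sabbah on the Stokes data of the local Laplace transform of an elementary meromorphic connection. The Stokes filtrations are recovered from the recessive horizontal sections. These are integrals over half-lines, and they are estimated by the inequality of arithmetic and geometric means.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Stokes structures and local Laplace transformation}
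The Laplace transform of a holonomic $\CC[t]\langle\partial_t\rangle$-module $M$ is the same vector space, on which a new variable $\tau'$ acts as $\partial_t$ and $\partial_{\tau'}$ acts as $-t$. Suppose that $M$ extends a germ $\cM$ of meromorphic connection at $t=0$, and that it is smooth on $\CC^*$ and regular at infinity. Put $\tau=1/\tau'$. The germ of the transform at $\tau=0$ is the local Laplace transform $\Floc(\cM)$. Its formal type is given by the stationary phase formula \cite{Fang,Sabbah}. For an elementary connection $\cM$, Hien and Sabbah \cite{HS} found an explicit model for its Stokes data. We prove their theorem by estimating one integral over the positive real axis.

\subsection{Statement of the results}\label{subsec:statement}
Let $\rho(u)=u^p$ and $\varphi(u)=\sum_{r=1}^q\varphi_ru^{-r}$, with $p,q\geq1$ and $\varphi_q\neq0$. Let $T$ be an automorphism of a finite dimensional complex vector space $V$, and write $T=e^{2\pi iA}$. The elementary connection $\cM=\El(\rho,-\varphi,(V,T))$ is the germ at $t=0$ of
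\[
M=\rho_+\bigl(V[u,u^{-1}],\ d-d\varphi-A\,du/u\bigr).
\]
Thus $T$ is the monodromy of the horizontal sections $e^{\varphi}u^Av$, $v\in V$.

\begin{assumption}\label{ass:coprime}
As in \cite{HS}, $\gcd(p,q)=1$.
\end{assumption}

We set $n=p+q$, $\xi=e^{2\pi i/n}$, and
\begin{equation}\label{eq:rhohat}
\tau=\wrho(\eta)=-\frac{\rho'(\eta)}{\varphi'(\eta)}=\frac{p}{q\varphi_q}\,\eta^{n}\bigl(1+O(\eta)\bigr),
\qquad \cN=\wrho^{\,+}\Floc(\cM).
\end{equation}
The stationary phase formula (\cite{Fang}, \cite[\S5]{Sabbah}) says that $\Floc(\cM)$ is formally elementary, with ramification $\wrho$, exponential factor $\varphi-\rho\varphi'/\rho'$, and a regular part of rank $\dim V$. Hence $\cN$ is formally a direct sum, indexed by $k\in\ZZ/n\ZZ$, of regular connections of rank $\dim V$ twisted by $d-d\wphi_k$, where $\wphi_k\in\eta^{-1}\CC[\eta^{-1}]$ satisfies
\begin{equation}\label{eq:factors}
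\wphi_k(\eta)=\frac np\,\varphi_q\,\xi^{-qk}\eta^{-q}\bigl(1+O(\eta)\bigr).
\end{equation}
The $n$ leading coefficients are distinct by Assumption \ref{ass:coprime}.

Write $h<_\vt k$ if the leading term of $\wphi_h-\wphi_k$ has negative real part for $\arg\eta=\vt$. Call $\vt_o$ generic if $<_{\vt_o}$ is a total order, and then put $\vt_\ell=\vt_o+\ell\pi/q$. The \emph{linear Stokes data} $\mathfrak S(\cN)$ consist of the following objects, for $\ell=0,\dots,2q-1$:
\begin{itemize}
\item the space $\bL_\ell$ of germs of horizontal sections of $\cN$ in the direction $\vt_\ell$;
\item the analytic continuation $S_\ell^{\ell+1}:\bL_\ell\to\bL_{\ell+1}$ along $[\vt_\ell,\vt_{\ell+1}]$, where $\bL_{2q}=\bL_0$;
\item the filtration of $\bL_\ell$ whose step $F_k\bL_\ell$ consists of the sections $c$ such that $e^{-\wphi_k}c$ has moderate growth in a sector around $\vt_\ell$.
\end{itemize}
An isomorphism of such data is a family of filtered isomorphisms commuting with the maps $S_\ell^{\ell+1}$. The standard data $\mathfrak S^{\mathrm{std}}(V,T,p,q)$ are recalled in \S\ref{subsec:standard}. Their printed definition contains three slips, which are discussed in Remark \ref{rem:slips}.

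\begin{theorem}[Hien--Sabbah]\label{thm:main}
Let $q\vt_o=\arg\varphi_q+\pi+2\pi\ve$ with $0<\ve<1/(2n)$. Then $\vt_o$ is generic, and $\mathfrak S(\cN)$ is isomorphic to $\mathfrak S^{\mathrm{std}}(V,T,p,q)$.
\end{theorem}

The idea of the proof is the following. The leading coefficients in \eqref{eq:factors} are the vertices of a regular polygon, so $\wphi_k$ is the smallest factor in the directions where its leading term is real and negative. In those directions the sections of size $e^{\wphi_k}$ are integrals over a half-line. A general lemma shows that they split the $k$th step of the Stokes filtration over an angle $\pi/q$ on either side. Since those directions are $2\pi/q$ apart, no other integral has to be estimated.

\begin{remarks}\mbox{}
\begin{enumerate}
\item
Apart from elementary analysis, we quote only the stationary phase formula and the one-variable Hukuhara--Turrittin theorem. Both already underlie the definition of $\mathfrak S(\cN)$. The proof in \cite{HS} also uses a direct image theorem for moderate de Rham complexes, asymptotic analysis on a blown-up surface, Morse theory and adapted Leray coverings. None of these is needed here, and the cases $p>q$, $p<q$, $p=q$ and both parities of $n$ are treated at once. We keep from \cite[\S6]{HS} the combinatorics of paths joining the two boundary circles of an annulus. The rule for adding such paths, offered there as a heuristic for the maps $S_\ell^{\ell+1}$, becomes an identity between integrals.

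\item
Mochizuki \cite[\S3]{Mochizuki10} had obtained related results with rapid decay homology and the saddle point method, and he treats arbitrary holonomic modules in \cite{Mochizuki18}. Barco \cite{Barco} studies the elementary case with enhanced ind-sheaves. We use neither theory.

\item
The use of recessive solutions is classical, see Sibuya \cite{Sibuya}. It is also known that they determine the Stokes filtration when the exponential factors form a regular polygon, see Dou\c cot and Hohl \cite{DH} and the references given there. Lemma \ref{lem:propagation} is a form of this fact. In \cite{DH} it is combined with the results of \cite{Mochizuki18} to describe the Fourier transformation from infinity to infinity. Finally, the observation that Lefschetz thimbles are monodromy transforms of the positive real one appears, for the mirrors of weighted projective spaces, in Iritani \cite[\S4.3]{Iritani}.
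\end{enumerate}
\end{remarks}

\subsection{The standard linear Stokes data}\label{subsec:standard}
We follow \cite[\S1.4]{HS}. The \emph{even order} on $\{0,\dots,n-1\}\simeq\ZZ/n\ZZ$ is
\[
h<_\ev k\iff\re\bigl(e^{-2\pi i\ve}(\xi^{ph}-\xi^{pk})\bigr)>0\qquad(0<\ve<1/(2n)).
\]
In this order, $pk\bmod n$ runs through $0,1,-1,2,-2,\dots$. The \emph{odd order} is its opposite. For $k\in\ZZ$, let
\begin{align*}
\inn_\ev(k)&=\lfloor qk/n+1/2\rfloor,&\out_\ev(k)&=k-\inn_\ev(k),\\
\inn_\odd(k)&=\lfloor qk/n\rfloor,&\out_\odd(k)&=k-1-\inn_\odd(k).
\end{align*}
For $*\in\{\ev,\odd\}$, let $\mini_*(k)$ be the least integer $h$ with $\inn_*(h)=\inn_*(k)$, and let $\maxo_*(k)$ be the greatest integer $h$ with $\out_*(h)=\out_*(k)$. We write $V^n=\bigoplus_{k=0}^{n-1}V\otimes1_k$, and we define $v\otimes1_k$ for all $k\in\ZZ$ by the rule
\begin{equation}\label{eq:convention}
v\otimes1_{k+n}=Tv\otimes1_k.
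\end{equation}
Let $\{x\}$ denote the fractional part of $x$, and put
\[
r_*(k)=1_{\mini_*(k)-1}-1_{\maxo_*(\mini_*(k))}+1_{\maxo_*(k)+1}.
\]
Two endomorphisms of $V^n$ are then defined by
\begin{equation}\label{eq:sigma}
\begin{aligned}
\sigma_\ev^\odd(v\otimes1_k)&=
\begin{cases}
v\otimes r_\odd(k)&\text{if }\{qk/n\}<1/2,\\
v\otimes1_k&\text{otherwise},
\end{cases}\\
\sigma_\odd^\ev(v\otimes1_k)&=
\begin{cases}
v\otimes r_\ev(k)&\text{if }\{qk/n\}\geq1/2,\\
v\otimes1_k&\text{otherwise}.
\end{cases}
\end{aligned}
\end{equation}

\begin{definition}\label{def:standard}
In the data $\mathfrak S^{\mathrm{std}}(V,T,p,q)$, every space $\bL_\ell$ is $V^n$. It is filtered by $F_k\bL_\ell=\bigoplus_{h\leq_*k}V\otimes1_h$, where $*$ is the parity of $\ell$. The map $S_\ell^{\ell+1}$ is $\sigma_\ev^\odd$ for $\ell$ even and $\sigma_\odd^\ev$ for $\ell$ odd, except that the last map is $S_{2q-1}^{2q}=\diag(T,\dots,T)\circ\sigma_\odd^\ev$.
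\end{definition}

\begin{remark}\label{rem:slips}
Definition \ref{def:standard} differs from a literal reading of \cite[\S1.4]{HS} at three points. At each of them the literal reading would make the theorem false. At the first two, our reading is the one used in the proof in \cite[\S6]{HS}.
\begin{enumerate}
\item
The filtrations must be formed with the even order, and not with the usual order of the integers. For $(p,q)=(4,1)$ one has $\sigma_\odd^\ev(v\otimes1_4)=Tv\otimes1_0+v\otimes(1_2-1_3)$, so the usual order would not give opposite filtrations.
\item
The two cases in \eqref{eq:sigma} are distinguished by whether $\inn_\ev(k)=\inn_\odd(k)+1$. In \cite{HS} this is rewritten as the absence of an integer in $[qk/n-1/2,qk/n]$, and that interval should be open on the left. For $(p,q)=(3,1)$, the closed interval would give a map $\sigma_\odd^\ev$ with image $\bigoplus_{k=0}^2V\otimes1_k$.
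\item
For $p=q=1$, formula \eqref{eq:sigma} gives $\sigma_\odd^\ev(v\otimes1_1)=(1+T)v\otimes1_0-v\otimes1_1$. The separate formulas printed for this case agree with \eqref{eq:sigma}, except that they have $T^{-1}$ here in place of $T$. For $V=\CC$, the monodromy of $\cN$ would then have trace $2-T+T^{-1}$, whereas Proposition \ref{prop:monodromy} gives $1+T^2$.
\end{enumerate}
The definitions of $\mini_*$ and $\maxo_*$ in \cite{HS} also impose $h\geq-n/(2q)$ and $h<n+n/(2p)$. This has no effect on \eqref{eq:sigma}, because $\inn_*(k)\geq0$ and $\out_*(k)<p$ whenever $r_*(k)$ is used with $0\leq k<n$.
\end{remark}

The same integrals give the monodromy computed in \cite[\S6.3]{HS}.

\begin{proposition}\label{prop:monodromy}
The monodromy of $\Floc(\cM)$ around $\tau=0$ is conjugate to the automorphism
\[
v\otimes1_k\longmapsto v\otimes\bigl(1_k-1_{\maxo_\ev(k)}+1_{\maxo_\ev(k)+1}\bigr)
\]
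of $V^n$. The monodromy of $\cN$ is its $n$th power.
\end{proposition}

Section \ref{sec:recessive} contains the lemma on recessive sections. In Section \ref{sec:integrals} we write the recessive sections of $\cN$ as integrals, and in Section \ref{sec:data} we read off the Stokes data.

\section{Stokes filtrations and recessive sections}\label{sec:recessive}

\subsection{Reminder on the Stokes filtration}
We work on the universal covering of a small punctured disc, so that $\arg\eta\in\RR$. Let $L$ be the space of horizontal sections of $\cN$ on this covering. Norms of sections are taken in any meromorphic basis of $\cN$. For $\vt\in\RR$, let $L_{\leq k,\vt}$ be the space of those $c\in L$ for which $e^{-\wphi_k}c$ has moderate growth in a sector around $\vt$, and let $L_{<k,\vt}=\sum_{h<_\vt k}L_{\leq h,\vt}$.

By the Hukuhara--Turrittin theorem \cite[Th.~19.1]{Wasow}, every direction lies in an open interval $J$ over which $\cN$ has a fundamental matrix $H(\eta)\diag(e^{\wphi_k}\eta^{C_k})_k$. Here $H$ and $H^{-1}$ have moderate growth, and the $C_k$ are constant matrices of size $\dim V$. This gives a decomposition $L=\bigoplus_kG_k$, depending on $J$, with $\dim G_k=\dim V$. A nonzero section $c$ with components $c^{(k)}\in G_k$ satisfies
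\begin{equation}\label{eq:growth}
\log\|c(\eta)\|=\max_{c^{(k)}\neq0}\re\wphi_k(\eta)+O\bigl(\log|\eta|^{-1}\bigr)\qquad(\eta\to0,\ \arg\eta\in J).
\end{equation}
Consequently, for every $\vt\in J$,
\begin{equation}\label{eq:split}
L_{<k,\vt}=\bigoplus_{h<_\vt k}G_h,\qquad L_{\leq k,\vt}=G_k\oplus L_{<k,\vt}.
\end{equation}

\subsection{Propagation of recessive sections}
We say that $k$ is \emph{recessive} at $\vt_*$ if $k<_{\vt_*}h$ for all $h\neq k$. In that case $L_{<k,\vt_*}=0$ and $\dim L_{\leq k,\vt_*}=\dim V$.

\begin{lemma}\label{lem:propagation}
If $k$ is recessive at $\vt_*$ and $|\vt-\vt_*|<\pi/q$, then
\[
L_{\leq k,\vt}=L_{\leq k,\vt_*}\oplus L_{<k,\vt}.
\]
\end{lemma}

\begin{proof}
For $h\neq k$, the directions at which $h$ is smaller than $k$ form a union of open intervals of length $\pi/q$, none of which contains $\vt_*$. Hence the set of indices smaller than $k$ can only grow as we move from $\vt_*$ to $\vt$.

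Cut this segment into finitely many steps, each contained in an interval $J$ as above. By \eqref{eq:split}, a step from $\vt'$ to $\vt''$ gives
\[
L_{\leq k,\vt''}=L_{\leq k,\vt'}\oplus X,\qquad L_{<k,\vt''}=L_{<k,\vt'}\oplus X
\]
with the same space $X$, namely the sum of the $G_h$ whose index has become smaller than $k$. So the asserted equality passes from $\vt'$ to $\vt''$. It holds at $\vt_*$.
\end{proof}

\section{The case of an elementary connection -- integral description}\label{sec:integrals}

\subsection{Coordinates on $\cN$}
Let $K$ be the field of convergent Laurent series in $\eta$, let $W=K\otimes V$, and put
\[
f(u,\eta)=\varphi(u)+\frac{u^p}{\wrho(\eta)},\qquad
D=\frac1{pu^p}\bigl(u\partial_u-u\partial_uf-A\bigr),\qquad
\nabla=\partial_\eta-\partial_\eta f.
\]
The operators $D$ and $\nabla$ commute, and both annihilate $e^fu^Av$ for $v\in V$. The Laplace transform of $M$ is the cokernel of $\partial_t-\tau'$ on $M[\tau']$, with the connection $\partial_{\tau'}-t$. Substituting $t=u^p$ and $\tau'=1/\wrho(\eta)$, we see that $\cN$ is the cokernel of $D$ on $W[u,u^{-1}]$, with the connection $\nabla$.

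To write down horizontal sections, we turn this cokernel into a kernel. Let $W[[u,u^{-1}]]$ be the space of all formal series $c=\sum_{\nu\in\ZZ}c_\nu u^\nu$ with $c_\nu\in W$.

\begin{lemma}\label{lem:kernel}
The connection $\cN$ is isomorphic to the kernel of $D$ on $W[[u,u^{-1}]]$, equipped with $\nabla$. The map $c\mapsto(c_0,\dots,c_{n-1})$ is a $K$-linear isomorphism of this kernel onto $W^n$.
\end{lemma}

\begin{proof}
For $w\in W$ we have
\[
D(wu^\nu)=-\wrho^{\,-1}wu^\nu+\dots+\frac{q\varphi_q}{p}\,wu^{\nu-n},
\]
where the omitted terms have degrees strictly between $\nu-n$ and $\nu$. Both extreme coefficients are invertible. So $Dc=0$ is a recurrence of order $n$ that can be solved in both directions, which proves the second assertion. For the same reason $D$ is bijective on $W(\!(u)\!)$ and on $W(\!(u^{-1})\!)$. The first assertion now follows from the snake lemma, applied to the action of $D$ on the exact sequence
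\[
0\to W[u,u^{-1}]\to W(\!(u)\!)\oplus W(\!(u^{-1})\!)\to W[[u,u^{-1}]]\to0,
\]
whose maps commute with $\nabla$.
\end{proof}

The recurrence expresses every $c_\nu$ in terms of $c_0,\dots,c_{n-1}$, with coefficients that are polynomial in $\wrho^{\,\pm1}$. Therefore a series $c$ with multivalued holomorphic coefficients $c_\nu(\eta)\in V$ and with $Dc=\nabla c=0$ is an element of $L$. Its growth is that of $(c_0,\dots,c_{n-1})$.

\subsection{The sections $I_{m,j}$}
Fix a value of $\arg\varphi_q$. We describe $\eta$ by two real numbers $s$ and $\lambda$, defined by
\[
\arg\eta=\vt(s):=\frac{\arg\varphi_q+\pi+2\pi s}{q},\qquad\lambda=\frac np\,|\varphi_q|\,|\eta|^{-q}.
\]
Then \eqref{eq:factors} and \eqref{eq:rhohat} give
\begin{gather}
\wphi_k=-\lambda\,e^{-2\pi i(s+qk/n)}\bigl(1+O(\eta)\bigr),\label{eq:factors-s}\\
\varphi_qu^{-q}=-\frac pn\,\lambda\,e^{-2\pi is}(u/\eta)^{-q},\qquad
\frac{u^p}{\wrho(\eta)}=-\frac qn\,\lambda\,e^{-2\pi is}(u/\eta)^p\bigl(1+O(\eta)\bigr).\label{eq:terms}
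\end{gather}
For $m,j\in\ZZ$, put
\begin{equation}\label{eq:directions}
\alpha_m=\vt(s)+\frac{2\pi(m-s)}q=\vt(m),\qquad
\beta_j=\vt(s)+\frac{2\pi(j+s)}p=\vt(0)+\frac{2\pi}p\Bigl(j+\frac{ns}q\Bigr).
\end{equation}
By \eqref{eq:terms}, if $|\eta|$ is small, $e^f$ decays exponentially as $u\to0$ with $\arg u$ near $\alpha_m$, and as $u\to\infty$ with $\arg u$ near $\beta_j$. On the universal covering of $\CC^*_u$, let $\gamma_{m,j}$ be the path that leaves $0$ along $\arg u=\alpha_m$, follows $|u|=1$, and goes to infinity along $\arg u=\beta_j$. For $v\in V$, let $I_{m,j}(v)$ be the series with coefficients
\begin{equation}\label{eq:integrals}
c_\nu(\eta)=\int_{\gamma_{m,j}}u^{-\nu}e^{f(u,\eta)}u^Av\,\frac{du}u\qquad(\nu\in\ZZ).
\end{equation}

\begin{lemma}\label{lem:relations}
This defines linear maps $I_{m,j}:V\to L$, and
\begin{enumerate}
\item[(a)] $I_{m,j}+I_{m',j'}=I_{m,j'}+I_{m',j}$,
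\item[(b)] $I_{m+q,j+p}=I_{m,j}\circ T$,
\item[(c)] $I_{m,j}(v)(e^{2\pi i}\eta)=I_{m,j+n}(v)(\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Cauchy's theorem the path may be kept fixed when $\eta$ varies a little, so the $c_\nu$ are holomorphic. Consider the operation sending a function $y$ to the series with coefficients $\int u^{-\nu}y\,du/u$. It commutes with $u^{\pm1}$, $A$ and $\partial_\eta$ and, by integration by parts, with $u\partial_u$. As $D$ and $\nabla$ annihilate $y=e^fu^Av$, they annihilate $I_{m,j}(v)$.

Relation (a) holds already for the paths. By \eqref{eq:directions}, $\gamma_{m+q,j+p}$ is obtained from $\gamma_{m,j}$ by adding $2\pi$ to $\arg u$, which gives (b). One turn of $\eta$ adds $q$ to $s$, so it fixes $\alpha_m$ and changes $\beta_j$ into $\beta_{j+n}$, which gives (c).
\end{proof}

\subsection{The estimate on a half-line}

\begin{proposition}\label{prop:halfline}
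Let $k=m+j$ and $\vt_*=\vt(m-qk/n)$. Then $k$ is recessive at $\vt_*$, and $I_{m,j}$ is an isomorphism of $V$ onto $L_{\leq k,\vt_*}$.
\end{proposition}

\begin{proof}
Let $\eta\to0$ with $\arg\eta=\vt_*$, that is, with $s=m-qk/n$. By \eqref{eq:factors-s},
\begin{equation}\label{eq:cosine}
\re\wphi_h=-\lambda\Bigl(\cos\frac{2\pi q(h-k)}n+o(1)\Bigr).
\end{equation}
The cosine is less than $1$ unless $h\equiv k\bmod n$, so $k$ is recessive.

By \eqref{eq:directions} we have $\alpha_m=\beta_j=\vt_*+2\pi k/n$. Thus $\gamma_{m,j}$ is the half-line $u=\xi^k\eta x$, $x>0$. Put
\[
g(x)=\frac{px^{-q}+qx^p}{n}.
\]
The inequality of arithmetic and geometric means gives $g\geq1$. For $1\leq r<q$ we have $x^{-r}\leq x^{-q}+x^p\leq ng(x)$, so the lower terms $\varphi_ru^{-r}$ of $\varphi$ are $O(|\eta|\lambda g(x))$. Together with \eqref{eq:terms}, this shows that
\[
f=-\lambda\,g(x)\bigl(1+O(\eta)\bigr)\qquad\text{uniformly in }x>0.
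\]
Hence $\re f\leq-\lambda'g(x)$, where $\lambda'=\lambda(1-C|\eta|)$ for a constant $C$. As soon as $\lambda'\geq1$, we get $\re f\leq-\lambda'+1-g(x)$. The factor $u^{-\nu}u^Av$ has moderate growth at both ends of the half-line. So there are constants $C',N$ such that, for $0\leq\nu<n$,
\[
\|c_\nu(\eta)\|\leq C'|\eta|^{-N}e^{-\lambda'}\int_0^\infty(x^N+x^{-N})\,e^{-g(x)}\,\frac{dx}x.
\]
The last integral is finite and does not depend on $\eta$. Thus $\log\|I_{m,j}(v)\|\leq-\lambda(1+o(1))$. By \eqref{eq:growth} and \eqref{eq:cosine}, the section $I_{m,j}(v)$ has no component in $G_h$ for $h\not\equiv k$. It therefore lies in $L_{\leq k,\vt_*}$.

This space has dimension $\dim V$, so it remains to prove that $I_{m,j}$ is injective. For $\arg\eta$ near $\vt_*$ we may still integrate over the half-line $u=e^{i\alpha_m}y^{1/p}$, $y>0$, and then
\[
c_0(\eta)=\int_0^\infty e^{-zy}\,\frac{e^{\varphi(u)}u^Av}{py}\,dy,\qquad z=-\frac{e^{ip\alpha_m}}{\wrho(\eta)},\quad\re z>0.
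\]
For $v\neq0$, this is the ordinary Laplace transform of a nonzero continuous function on $[0,\infty)$ of at most polynomial growth. By the uniqueness theorem for that transform, it does not vanish on any nonempty open set of values of $z$. Hence $I_{m,j}(v)\neq0$.
\end{proof}

\section{Stokes data for $\wrho^{\,+}\Floc(\cM)$}\label{sec:data}

\subsection{The filtrations}
With the choice of Theorem \ref{thm:main} we have $\vt_\ell=\vt(\ell/2+\ve)$ for $\ell\in\ZZ$. By \eqref{eq:factors-s} and the equality $\xi^{-qk}=\xi^{pk}$, the order at $\vt_\ell$ is the even order for $\ell$ even and the odd order for $\ell$ odd. In particular $\vt_o$ is generic. For $\ell,k\in\ZZ$, put
\[
m_\ell(k)=\Bigl\lfloor\frac{qk}n+\frac{\ell+1}2\Bigr\rfloor,\qquad
P_\ell(k)=\bigl(m_\ell(k),\,k-m_\ell(k)\bigr),
\]
and define
\[
\Phi_\ell:V^n\to L,\qquad\Phi_\ell(v\otimes1_k)=I_{P_\ell(k)}(v).
\]
This formula holds for all $k\in\ZZ$. Indeed $P_\ell(k+n)=P_\ell(k)+(q,p)$, so Lemma \ref{lem:relations}(b) matches the rule \eqref{eq:convention}.

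\begin{proposition}\label{prop:filtered}
The map $\Phi_\ell$ is an isomorphism. It sends the step $F_k$ of the standard filtration of index $\ell$ onto $L_{\leq k,\vt_\ell}$.
\end{proposition}

\begin{proof}
The number $s_*=m_\ell(k)-qk/n$ satisfies $s_*-\ell/2\in(-\frac12,\frac12]\cap\frac1{2n}\ZZ$. Since $0<\ve<1/(2n)$, we get $|s_*-\ell/2-\ve|<1/2$, that is, $|\vt(s_*)-\vt_\ell|<\pi/q$. By Proposition \ref{prop:halfline} and Lemma \ref{lem:propagation}, the map $I_{P_\ell(k)}$ is injective and
\[
L_{\leq k,\vt_\ell}=I_{P_\ell(k)}(V)\oplus L_{<k,\vt_\ell}.
\]
We conclude by induction along the total order at $\vt_\ell$, the last step of the filtration being $L$.
\end{proof}

\subsection{The transition maps}
The points $P_\ell(k)$, $k\in\ZZ$, form a staircase: the step from $k$ to $k+1$ increases exactly one coordinate by $1$. Up to a translation, $P_\ell(k)$ equals $(\inn_*(k),\out_*(k))$, where $*$ is the parity of $\ell$.

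\begin{proposition}\label{prop:transition}
The map $\Phi_{\ell+1}^{-1}\Phi_\ell$ is $\sigma_\ev^\odd$ for $\ell$ even and $\sigma_\odd^\ev$ for $\ell$ odd.
\end{proposition}

\begin{proof}
Let $*$ be the parity of $\ell+1$, and write $P=P_{\ell+1}$, $P(k)=(m,j)$ and $\delta=\{qk/n+\ell/2\}$. By \eqref{eq:sigma}, we must show that the image of $v\otimes1_k$ is $v\otimes1_k$ if $\delta\geq1/2$, and $v\otimes r_*(k)$ if $\delta<1/2$. In the first case $P_\ell(k)=P(k)$, and we are done.

Assume that $\delta<1/2$, so that $P_\ell(k)=(m-1,j+1)$. Let $a=\mini_*(k)$ and $b=\maxo_*(k)$, and write $P(a)=(m,j')$ and $P(b)=(m',j)$. Then $P(a-1)=(m-1,j')$ and $P(b+1)=(m',j+1)$. Lemma \ref{lem:relations}(a) gives
\[
I_{P_\ell(k)}=I_{P(a-1)}-I_{m',j'}+I_{P(b+1)}.
\]
It remains to check that $(m',j')=P(\maxo_*(a))$. If $a=k$, both sides equal $P(b)$. If $a<k$, the first coordinate of $P$ is constant on $[a,k]$. The step from $a$ to $a+1$ then shows that $\maxo_*(a)=a$, and the step from $k-1$ to $k$ shows that $q/n\leq\delta$. Hence $\delta+q/n<1$, so the step from $k$ to $k+1$ also keeps the first coordinate. Thus $b=k$ and $m'=m$, and both sides equal $P(a)$.
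\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
For $0\leq\ell\leq2q-1$, identify $V^n$ with $\bL_\ell$ by applying $\Phi_\ell$ and taking the germ at $\vt_\ell$. By Proposition \ref{prop:filtered}, the filtrations are the standard ones. By Proposition \ref{prop:transition}, so are the maps $S_\ell^{\ell+1}$ for $\ell<2q-1$, and the last map is $\sigma_\odd^\ev$ if its target is identified with $V^n$ through $\Phi_{2q}$.

We compare this identification with the one given by $\Phi_0$. If $P_0(k)=(m,j)$, then $P_{2q}(k)=(m+q,j-q)$. Lemma \ref{lem:relations}(c) and (b) give
\[
\Phi_{2q}(v\otimes1_k)(e^{2\pi i}\eta)=I_{m+q,j+p}(v)(\eta)=\Phi_0(Tv\otimes1_k)(\eta).
\]
Hence $S_{2q-1}^{2q}=\diag(T,\dots,T)\circ\sigma_\odd^\ev$.
\end{proof}

\subsection{The topological monodromy}

\begin{proof}[Proof of Proposition \ref{prop:monodromy}]
The function $f$ and the identification of Lemma \ref{lem:kernel} depend on $\eta$ only through $\tau$. We may thus regard $L$ as the space of multivalued horizontal sections of $\Floc(\cM)$, with the same coordinates $c_\nu$. One turn of $\tau$ adds $q/n+O(|\eta|)$ to $s$. By \eqref{eq:directions}, it fixes $\alpha_m$ and moves $\beta_j$ to $\beta_{j+1}+O(|\eta|)$. So it sends $I_{m,j}$ to $I_{m,j+1}$.

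Let $P_0(k)=(m,j)$ and $b=\maxo_\ev(k)$. Then $P_0(b)=(m',j)$ and $P_0(b+1)=(m',j+1)$ for some $m'$. Lemma \ref{lem:relations}(a) gives $I_{m,j+1}=I_{P_0(k)}-I_{P_0(b)}+I_{P_0(b+1)}$. Through the isomorphism $\Phi_0$, this is the stated formula. Finally, one turn of $\eta$ amounts to $n$ turns of $\tau$.
\end{proof}

\end{document}
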